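\documentclass[11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cS}{\mathcal S}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{ThmA}{Theorem A}

\begin{document}

\title[Multi-spike solutions of the Lane-Emden problem]
{A short proof of non-degeneracy and local uniqueness for multi-spike
solutions of the planar Lane-Emden problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u_p$ be positive solutions of
\[
-\Delta u=u^p\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\]
in a smooth bounded planar domain, which concentrate as $p\to+\infty$ at a
non-degenerate critical point of the Kirchhoff-Routh function. We give one
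short argument showing that, for large $p$ and any number of spikes, $u_p$ is
non-degenerate and locally unique. These results are due to Grossi, Ianni,
Luo and Yan, and to Ianni, Luo and Yan. Our proof rests on the translation and
scaling invariance of the equation and on a weighted maximum principle. It
needs no rate of convergence, no Pohozaev identity and no degree theory.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\Omega\subset\R^2$ be a smooth bounded domain. The subject of this paper
is the Lane-Emden problem
\begin{equation}\label{LE}
\begin{cases}
-\Delta u=u^p&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
for large values of the exponent $p$.

A solution exists for every $p>1$, but how many there are depends on the
domain. There is only one in a disc \cite{GNN}, and only one in a convex
domain if $p$ is large \cite{DGIP19}; see \cite{BCDT,CLPZZ} for recent work on
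the convex case. In any domain, the least energy solutions develop a single
spike as $p\to+\infty$ \cite{RW,AG}. If $\Omega$ is not simply connected, there
are also solutions with any prescribed number of spikes \cite{EMP}. All these
spike solutions satisfy
\begin{equation}\label{energy}
\sup_p\,p\|\nabla u_p\|_2^2<\infty .
\end{equation}
Conversely, \eqref{energy} forces the formation of finitely many spikes
\cite{DIP,DGIP18,T}.

To make this precise, write the Dirichlet Green's function of $-\Delta$ in
$\Omega$ and the Robin function as
\[
G(x,y)=-\frac1{2\pi}\log|x-y|-H(x,y),\qquad R(x)=H(x,x).
\]
The Kirchhoff-Routh function of $k$ distinct points of $\Omega$ is
\[
\Psi_k(a_1,\dots,a_k)=\sum_{j=1}^k\Big(R(a_j)-\sum_{m\ne j}G(a_j,a_m)\Big).
\]
Finally, $U(x)=-2\log(1+|x|^2/8)$ solves $-\Delta U=e^U$ in $\R^2$, with
$\int_{\R^2}e^U=8\pi$.

\begin{ThmA}[\cite{DIP,DGIP18}]
Let $u_p$ be solutions of \eqref{LE} satisfying \eqref{energy}. There are a
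subsequence $p\to+\infty$ and a critical point $a=(a_1,\dots,a_k)$ of $\Psi_k$,
for some $k\ge1$, such that $p\|\nabla u_p\|_2^2\to8\pi ek$ and
\begin{equation}\label{outer}
c_pu_p\to\Gamma:=\sum_{j=1}^kG(\cdot,a_j)
\quad\text{in }C^2_{loc}(\overline\Omega\setminus\cS),
\end{equation}
where $c_p:=p/(8\pi\sqrt e)$ and $\cS:=\{a_1,\dots,a_k\}$. Fix $r>0$ so that the
discs $B_{4r}(a_j)$ are disjoint and lie in $\Omega$, and let $x_{p,j}$ be a
maximum point of $u_p$ in $\overline{B_{2r}(a_j)}$. Then
\begin{equation}\label{peak}
x_{p,j}\to a_j,\qquad u_p(x_{p,j})\to\sqrt e,\qquad
\e_{p,j}:=\big(p\,u_p(x_{p,j})^{p-1}\big)^{-1/2}\to0,
\end{equation}
and
\begin{equation}\label{inner}
w_{p,j}(y):=p\Big(\frac{u_p(x_{p,j}+\e_{p,j}y)}{u_p(x_{p,j})}-1\Big)\to U(y)
\quad\text{in }C^2_{loc}(\R^2).
\end{equation}
\end{ThmA}

We say that a family $u_p$, indexed by an unbounded set of exponents,
\emph{concentrates at $a$} if it satisfies \eqref{energy} and every subsequence
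given by Theorem A has $\cS=\{a_1,\dots,a_k\}$. We prove the following two
theorems, in which $k\geq1$ is arbitrary.

\begin{Thm}\label{th:nd}
Let $u_p$ be solutions of \eqref{LE} concentrating at a non-degenerate critical
point $a$ of $\Psi_k$. There is $p^*>1$ such that, for $p\ge p^*$, the only
solution $\xi_p\in H^1_0(\Omega)$ of
\begin{equation}\label{lin}
-\Delta\xi_p=pu_p^{p-1}\xi_p\quad\text{in }\Omega
\end{equation}
is $\xi_p\equiv0$.
\end{Thm}

\begin{Thm}\label{th:un}
Let $u_p^{(1)}$ and $u_p^{(2)}$ be solutions of \eqref{LE} concentrating at the
same non-degenerate critical point $a$ of $\Psi_k$. There is $p^*>1$ such that
$u_p^{(1)}\equiv u_p^{(2)}$ for $p\ge p^*$.
\end{Thm}

Theorem \ref{th:nd} and the case $k=1$ of Theorem \ref{th:un} are Theorems 1.1
and 1.2 of Grossi, Ianni, Luo and Yan \cite{GILY}; non-degeneracy for $k=1$ goes
back to \cite{DGIP19}. The proofs in \cite{GILY} start from refined expansions of
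$w_{p,j}$, $u_p(x_{p,j})$ and $\e_{p,j}$ \cite[Theorem 1.4]{GILY}, and then
evaluate several local Pohozaev identities. Uniqueness for $k\ge2$ was left
open there, because the distance between the peaks of two solutions had to be
compared with the exponentially small scale $\e_{p,j}$. Ianni, Luo and Yan
\cite{ILY} settled this case by computing the Morse index of each solution and
the total degree of all of them, which takes still finer expansions and also
gives a second proof of Theorem \ref{th:nd}. Refined expansions and Pohozaev
identities are likewise used in the recent simplified proof of local
uniqueness for mean field equations \cite{WZ}.

Our proofs use only Theorem A and standard elliptic theory. In particular,
the refined expansions are neither used nor reproved. The idea is as follows.
Translations and dilations of $u_p$ give three \emph{exact} solutions of the
linearized equation. Near $x_{p,j}$ we subtract from $\xi_p$ the combination of
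them which has the same value and gradient at $x_{p,j}$. The remainder is
$O(|x-x_{p,j}|^{3/2})$, uniformly in $p$. Hence a suitably normalized $\xi_p$
converges away from $\cS$ to a harmonic function whose expansion at each $a_j$
is known up to and including the linear terms. These linear terms say that the
translation coefficients form a null vector of $D^2\Psi_k(a)$. For Theorem
\ref{th:un} we translate and dilate one solution until its peak coincides with
that of the other, and argue in the same way.

Several of the ingredients are known. Proving weighted estimates by rescaling,
with the Jacobi fields treated separately, is a standard technique in gluing
constructions; see Baraket and Pacard \cite{BP} for the Liouville equation, and
Pacard and Rivi\`ere \cite{PR}. Related estimates for bubbling solutions appear
in \cite{CL} and, with growth exponent below $1$, in \cite[Section 3]{GILY}. The
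closest work on uniqueness is the recent preprint of Chen, Deng, Luo and Peng
\cite{CDLP} on a nonlinear Neumann problem. They also center and scale each
solution at its own peak, so that the difference of the profiles vanishes there
with its derivative and obeys a weighted estimate. They then control positions
and scales through refined expansions and boundary integral identities. The
point of the present paper is that, with the exact symmetries and an exponent
\emph{above} $1$, this last part of the work disappears.

Section \ref{s:pre} contains the weighted maximum principle and two elementary
lemmas. In Section \ref{s:asy} we describe the potential $pu_p^{p-1}$ near a
spike and prove a vanishing criterion. Theorems \ref{th:nd} and \ref{th:un} are
deduced from it in Sections \ref{s:nd} and \ref{s:un}.

We write $B_s=B_s(0)$, and $C$ stands for positive constants which do not depend
on $p$. Every sequence of exponents tending to $+\infty$ has a subsequence to
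which Theorem A applies, so it suffices to prove both theorems along sequences
for which \eqref{outer}--\eqref{inner} hold. We always take $p$ large. Then
$x_{p,j}$ is an interior maximum point, and $\nabla u_p(x_{p,j})=0$.

\section{Preliminary facts and key estimates}\label{s:pre}

\subsection{The linearized Liouville operator}

For $0<\e<\infty$ put
\[
W_\e(x):=\e^{-2}e^{U(x/\e)}=\frac{64\e^2}{(8\e^2+|x|^2)^2},
\]
and let $W_0=W_\infty=0$. For $x\ne0$, $W_\e(x)$ is continuous in
$\e\in[0,\infty]$. Moreover
\begin{equation}\label{W}
|x|^2W_\e(x)\le2,\qquad \rho^2W_\e(\rho x)=W_{\e/\rho}(x)\quad\text{for }\rho>0.
\end{equation}
The first lemma is the usual separation of variables, as in \cite{BP}.

\begin{Lem}\label{l:liou}
Let $\e\in[0,\infty]$. If $\psi\in C^2(\R^2)$ satisfies $-\Delta\psi=W_\e\psi$ and
$|\psi(x)|\le|x|^{3/2}$ in $\R^2$, then $\psi\equiv0$.
\end{Lem}

\begin{proof}
For an integer $\ell\ge0$, the Fourier coefficient
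$f(s)=\int_0^{2\pi}\psi(se^{i\theta})e^{-i\ell\theta}\,d\theta$ solves
$f''+s^{-1}f'-\ell^2s^{-2}f+W_\e f=0$. One solution of this equation is
\[
f_\ell(s)=s^\ell\quad\text{if }\e\in\{0,\infty\},\qquad
f_\ell(s)=s^\ell\Big(\ell+\frac{8\e^2-s^2}{8\e^2+s^2}\Big)\quad\text{otherwise}.
\]
A second one, $f_\ell\int s^{-1}f_\ell^{-2}\,ds$, is unbounded as $s\to0$. So $f$
is a multiple of $f_\ell$. Now $s^{-3/2}f_\ell(s)$ is unbounded as $s\to0$ if
$\ell\le1$, and as $s\to\infty$ if $\ell\ge2$. Hence $f=0$ for every $\ell$.
\end{proof}

The following weighted maximum principle is our main tool.

\begin{Prop}\label{p:key}
There is an absolute constant $\delta\in(0,1)$ with the following property. Let
$s,\e>0$, and let $\phi\in C^2(\overline{B_s})$ solve $-\Delta\phi=V\phi$ in $B_s$,
where
\[
|x|^2\,|V(x)-W_\e(x)|\le\delta\ \text{ in }B_s,\qquad
\phi(0)=0,\qquad\nabla\phi(0)=0.
\]
Then
\begin{equation}\label{key}
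|\phi(x)|\le\Big(\frac{|x|}{\delta s}\Big)^{3/2}\max_{\delta s\le|y|\le s}|\phi(y)|
\quad\text{for }|x|\le s.
\end{equation}
\end{Prop}

\begin{proof}
We may assume $\phi\not\equiv0$. Since $\phi=O(|x|^2)$, the function
$|x|^{-3/2}|\phi(x)|$ attains its maximum over $0<|x|\le s$ at some point $z$. It
is enough to show that $|z|\ge\delta s$.

If this fails for each $\delta=1/n$, we get $s_n,\e_n,\phi_n,z_n$ with
$\rho_n:=|z_n|<s_n/n$. The functions $\psi_n(y):=\phi_n(\rho_ny)/|\phi_n(z_n)|$ are
defined in $B_n$ and, by \eqref{W}, satisfy
\[
|\psi_n(y)|\le|y|^{3/2},\qquad\max_{|y|=1}|\psi_n|=1,\qquad
\big|\Delta\psi_n+W_{\e_n/\rho_n}\psi_n\big|\le\frac1n|y|^{-1/2}.
\]
In particular $|\Delta\psi_n|\le3|y|^{-1/2}\in L^3_{loc}(\R^2)$, so $\psi_n$ is
bounded in $W^{2,3}_{loc}(\R^2)$. Along a subsequence, $\psi_n\to\psi$ locally
uniformly and $\e_n/\rho_n\to\e\in[0,\infty]$. By dominated convergence,
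$-\Delta\psi=W_\e\psi$ in $\R^2$ in the sense of distributions, and so $\psi$ is
smooth. Since $|\psi(y)|\le|y|^{3/2}$ and $\max_{|y|=1}|\psi|=1$, this contradicts
Lemma \ref{l:liou}.
\end{proof}

From now on $\delta$ denotes this constant.

\subsection{The Hessian of the Kirchhoff-Routh function}

The hypothesis on $D^2\Psi_k(a)$ is used only in the next lemma. Here $\Gamma$
and $\cS$ are as in Theorem A.

\begin{Lem}\label{l:hess}
Let $a$ be a non-degenerate critical point of $\Psi_k$. Let
$\xi\in C(\overline\Omega\setminus\cS)$ be harmonic in $\Omega\setminus\cS$ and zero on
$\partial\Omega$. Suppose that for each $j$ there are $\alpha_j\in\R$ and
$\beta_j\in\R^2$ with
\begin{equation}\label{exp}
\xi(x)=\big(\beta_j+\alpha_j(x-a_j)\big)\cdot\nabla\Gamma(x)+o(|x-a_j|)
\quad\text{as }x\to a_j.
\end{equation}
Then $\xi\equiv0$, and all the $\alpha_j$ and $\beta_j$ are zero.
\end{Lem}

\begin{proof}
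We move the poles in the direction $\beta=(\beta_1,\dots,\beta_k)$. For each $j$,
\begin{equation}\label{Gt}
\Gamma_t(x):=\sum_{m=1}^kG(x,a_m+t\beta_m)
=-\frac1{2\pi}\log|x-a_j-t\beta_j|-h_j(t,x),
\end{equation}
where $h_j(t,x)=H(x,a_j+t\beta_j)-\sum_{m\ne j}G(x,a_m+t\beta_m)$ is smooth near
$(0,a_j)$. Since $G$ and $H$ are symmetric,
\[
(\nabla_{a_j}\Psi_k)(a+t\beta)=2(\nabla_xh_j)(t,a_j+t\beta_j).
\]
Put $g_j(x):=(\partial_th_j+\beta_j\cdot\nabla_xh_j)(0,x)$. The last identity and its
derivative at $t=0$ give
\begin{equation}\label{hess}
\nabla_xh_j(0,a_j)=0,\qquad\big(D^2\Psi_k(a)\beta\big)_j=2\nabla g_j(a_j).
\end{equation}

Let $\dot\Gamma:=\partial_t\Gamma_t|_{t=0}$. The operator
$\partial_t+\beta_j\cdot\nabla_x$ annihilates the logarithm in \eqref{Gt}, so
$\dot\Gamma+\beta_j\cdot\nabla\Gamma=-g_j$ near $a_j$. By the first identity in
\eqref{hess}, $(x-a_j)\cdot\nabla\Gamma=-\frac1{2\pi}+O(|x-a_j|^2)$. Thus \eqref{exp}
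becomes
\begin{equation}\label{exp2}
\xi(x)+\dot\Gamma(x)=-g_j(x)-\frac{\alpha_j}{2\pi}+o(|x-a_j|)\quad\text{as }x\to a_j.
\end{equation}
So $\xi+\dot\Gamma$ is a bounded harmonic function in $\Omega\setminus\cS$ which is
zero on $\partial\Omega$. Its singularities are removable, and therefore it
vanishes identically. Now \eqref{exp2} gives $\alpha_j=-2\pi g_j(a_j)$ and
$\nabla g_j(a_j)=0$. By \eqref{hess}, $D^2\Psi_k(a)\beta=0$, and so $\beta=0$. Then
$\dot\Gamma=0$ and $g_j=0$, whence $\xi=0$ and $\alpha_j=0$.
\end{proof}

\subsection{A mean value inequality}

The next lemma is classical and is known as the Heinz trick; see
\cite[Section 4.3]{MS} or \cite{We}. We recall its proof.

\begin{Lem}\label{l:heinz}
Let $V\in C^2(\overline{B_\rho(z)})$ be positive, with $-\Delta V\le V^2$ and
$\mu:=\int_{B_\rho(z)}V<\pi/8$. Then $\rho^2V(z)\le8\mu/\pi$.
\end{Lem}

\begin{proof}
Let $x_0$ maximize $(\rho-|x-z|)^2V(x)$ over the disc, and put $M=V(x_0)$ and
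$s=\frac12(\rho-|x_0-z|)$. Then $\rho^2V(z)\le4Ms^2$, and $V\le4M$ in $B_s(x_0)$. So
$V+4M^2|x-x_0|^2$ is subharmonic in $B_s(x_0)$. Averaging it over $B_t(x_0)$ gives
\[
Mt^2-2(Mt^2)^2\le\mu/\pi<1/8\quad\text{for }0<t\le s.
\]
Hence $Mt^2$ never equals $1/4$, so $Ms^2<1/4$. Taking $t=s$, we get
$Ms^2\le2\mu/\pi$.
\end{proof}

\section{The asymptotic behavior near the spikes}\label{s:asy}

\subsection{The potential}

We first check that Proposition \ref{p:key} applies to the linearized operator.
This could also be read off from the decay estimate in \cite[Lemma 4.4]{DIP}, but
it follows quickly from Theorem A.

\begin{Lem}\label{l:pot}
Let $u_p$ satisfy \eqref{outer}--\eqref{inner}, and put $V_p:=pu_p^{p-1}$. For each
$j$,
\[
\max_{|y|\le2r}|y|^2\,\big|V_p(x_{p,j}+y)-W_{\e_{p,j}}(y)\big|\to0
\quad\text{as }p\to+\infty.
\]
\end{Lem}

\begin{proof}
Suppose that the maximum stays away from $0$ along a subsequence, and let $y_p$
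attain it. By \eqref{inner},
$\e_{p,j}^2V_p(x_{p,j}+\e_{p,j}y)=(1+w_{p,j}(y)/p)^{p-1}\to e^{U(y)}$ locally
uniformly. So $|y_p|/\e_{p,j}\to\infty$, and hence $|y_p|^2W_{\e_{p,j}}(y_p)\to0$. We
reach a contradiction by showing that $|y_p|^2V_p(x_{p,j}+y_p)\to0$.

By \eqref{outer}--\eqref{inner}, for every fixed $L>0$,
\begin{gather*}
\int_{B_{3r}(x_{p,j})}pu_p^p=-\int_{\partial B_{3r}(x_{p,j})}p\,\partial_\nu u_p
\to8\pi\sqrt e,\\
\int_{B_{L\e_{p,j}}(x_{p,j})}pu_p^p
=u_p(x_{p,j})\int_{B_L}\Big(1+\frac{w_{p,j}}p\Big)^p\to\sqrt e\int_{B_L}e^U.
\end{gather*}
For large $p$ the disc $D_p:=B_{|y_p|/2}(x_{p,j}+y_p)$ lies in
$B_{3r}(x_{p,j})\setminus B_{L\e_{p,j}}(x_{p,j})$. Since $L$ is arbitrary and
$\int_{\R^2}e^U=8\pi$, we get $\int_{D_p}pu_p^p\to0$. Distinguishing the cases
$u_p\ge\frac12$ and $u_p<\frac12$, we see that $V_p\le2pu_p^p+p\,2^{1-p}$. So
$\int_{D_p}V_p\to0$. Finally, for $p\ge2$,
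\[
-\Delta V_p=p(p-1)u_p^{2p-2}-p(p-1)(p-2)u_p^{p-3}|\nabla u_p|^2\le V_p^2 .
\]
Lemma \ref{l:heinz} in $D_p$ now gives $|y_p|^2V_p(x_{p,j}+y_p)\to0$.
\end{proof}

\subsection{A vanishing criterion}

Both theorems will follow from the next statement.

\begin{Prop}\label{p:van}
Let $a$ be a non-degenerate critical point of $\Psi_k$, let $r$ be as in Theorem A,
and let $x_{p,j}\to a_j$. Let $\xi_p\in H^1_0(\Omega)\cap C(\overline\Omega)$ solve
$-\Delta\xi_p=V_p\xi_p$ in $\Omega$, where $V_p\to0$ locally uniformly in
$\overline\Omega\setminus\cS$. Suppose that, for each $j$,
\begin{equation}\label{dec}
\xi_p=\alpha_{p,j}Z_{p,j}+\beta_{p,j}\cdot T_{p,j}+\phi_{p,j}
\quad\text{in }\overline{B_r(x_{p,j})},
\end{equation}
with constants $\alpha_{p,j}\in\R$, $\beta_{p,j}\in\R^2$, and that:
\begin{enumerate}
\item[(i)] $Z_{p,j}=(x-a_j)\cdot\nabla\Gamma+o(1)$ and $T_{p,j}=\nabla\Gamma+o(1)$,
uniformly on $\{s\le|x-x_{p,j}|\le r\}$, for each $s\in(0,r)$;
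\item[(ii)] $\phi_{p,j}(x_{p,j}+\cdot)$ satisfies \eqref{key} with $s=r$.
\end{enumerate}
Then $\xi_p\equiv0$ for large $p$.
\end{Prop}

\begin{proof}
Put
\[
K:=\overline\Omega\setminus\bigcup_{j=1}^kB_{\delta r/2}(a_j),\qquad
N_p:=\max_K|\xi_p|+\sum_{j=1}^k\big(|\alpha_{p,j}|+|\beta_{p,j}|\big).
\]
For large $p$, the set $K$ contains the annuli $\{\delta r\le|x-x_{p,j}|\le r\}$. On
them $|\phi_{p,j}|\le CN_p$, by \eqref{dec} and (i). Hence, by (ii),
\begin{equation}\label{rem}
\big|\xi_p-\alpha_{p,j}Z_{p,j}-\beta_{p,j}\cdot T_{p,j}\big|\le CN_p|x-x_{p,j}|^{3/2}
\quad\text{in }B_r(x_{p,j}).
\end{equation}
In particular, $N_p=0$ implies $\xi_p\equiv0$.

Suppose that $N_p>0$ along a subsequence. Dividing \eqref{dec} by $N_p$, we may
assume that $N_p=1$. By \eqref{rem} and (i), $\xi_p$ is then bounded on compact
subsets of $\overline\Omega\setminus\cS$. By interior and boundary elliptic
estimates, a further subsequence converges locally uniformly in
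$\overline\Omega\setminus\cS$ to a function $\xi$ which is harmonic in
$\Omega\setminus\cS$ and zero on $\partial\Omega$. We may also assume that
$\alpha_{p,j}\to\alpha_j$ and $\beta_{p,j}\to\beta_j$, so that
\[
\max_K|\xi|+\sum_{j=1}^k\big(|\alpha_j|+|\beta_j|\big)=1.
\]
Letting $p\to+\infty$ in \eqref{rem} gives \eqref{exp}, with error
$O(|x-a_j|^{3/2})$. This contradicts Lemma \ref{l:hess}.
\end{proof}

\section{Non-degeneracy of the multi-spike solutions}\label{s:nd}

\begin{proof}[\textbf{Proof of Theorem \ref{th:nd}}]
Let $\xi_p\in H^1_0(\Omega)$ solve \eqref{lin}. It is smooth in $\Omega$ and continuous
on $\overline\Omega$. By \eqref{outer}, $u_p=O(1/p)$ on compact subsets of
$\overline\Omega\setminus\cS$, so $V_p=pu_p^{p-1}\to0$ uniformly on such sets.

The equation $-\Delta u=u^p$ is invariant under translations and under the
dilations $u(x)\mapsto\lambda^{2/(p-1)}u(\lambda x)$. Therefore the function $Z_{p,j}$
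and the two components of $T_{p,j}$, defined by
\[
Z_{p,j}:=c_p\Big((x-x_{p,j})\cdot\nabla u_p+\frac2{p-1}u_p\Big),\qquad
T_{p,j}:=c_p\nabla u_p,
\]
solve the differential equation \eqref{lin}. By \eqref{outer}, they satisfy
condition (i) of Proposition \ref{p:van}. Since $\nabla u_p(x_{p,j})=0$, at the point
$x_{p,j}$ we have
\[
Z_{p,j}>0,\qquad\nabla Z_{p,j}=0,\qquad T_{p,j}=0,\qquad DT_{p,j}=c_pD^2u_p(x_{p,j}).
\]
The last matrix is invertible, because it is a positive multiple of
$D^2w_{p,j}(0)$, which tends to $D^2U(0)=-\frac12I$. We can therefore choose
$\alpha_{p,j}$ and $\beta_{p,j}$ so that
\[
\phi_{p,j}:=\xi_p-\alpha_{p,j}Z_{p,j}-\beta_{p,j}\cdot T_{p,j}
\]
vanishes at $x_{p,j}$ together with its gradient. As
$-\Delta\phi_{p,j}=V_p\phi_{p,j}$, Lemma \ref{l:pot} and Proposition \ref{p:key} give
condition (ii). By Proposition \ref{p:van}, $\xi_p\equiv0$ for large $p$.
\end{proof}

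\section{Local uniqueness of the multi-spike solutions}\label{s:un}

Let $u_p^{(1)}$ and $u_p^{(2)}$ be as in Theorem \ref{th:un}. Fix $j$, and write
$x_p^{(l)}$ and $\e_p^{(l)}$ for the position and the scale of the $j$-th spike of
$u_p^{(l)}$. We move the second spike onto the first by setting
\[
\lambda_p:=\frac{\e_p^{(2)}}{\e_p^{(1)}},\qquad\gamma:=\frac2{p-1},\qquad
\tilde u_p(x):=\lambda_p^\gamma\,u_p^{(2)}\big(x_p^{(2)}+\lambda_p(x-x_p^{(1)})\big).
\]
Then $-\Delta\tilde u_p=\tilde u_p^{\,p}$ and, by \eqref{peak},
\begin{equation}\label{mu}
\lambda_p^\gamma=\frac{u_p^{(1)}(x_p^{(1)})}{u_p^{(2)}(x_p^{(2)})}\to1.
\end{equation}
So $\tilde u_p$ and $u_p^{(1)}$ have the same value at $x_p^{(1)}$, and both have zero
gradient there. Put
\[
\phi_p(y):=c_p\big(u_p^{(1)}-\tilde u_p\big)(x_p^{(1)}+y).
\]

\begin{Lem}\label{l:diff}
Suppose that $\lambda_p\le2$ for all $p$. Then $-\Delta\phi_p=\widetilde V_p\phi_p$ in
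$B_r$, where $\widetilde V_p\to0$ locally uniformly in $B_r\setminus\{0\}$. For large
$p$, the function $\phi_p$ satisfies \eqref{key} for every $s\in(0,r]$.
\end{Lem}

\begin{proof}
Since $\lambda_p\le2$, $\phi_p$ is defined on $\overline{B_r}$. By the mean value
theorem it solves $-\Delta\phi_p=\widetilde V_p\phi_p$, with $\widetilde V_p(y)$ between
the values of $p(u_p^{(1)})^{p-1}$ and $p\tilde u_p^{\,p-1}$ at $x_p^{(1)}+y$. By
\eqref{W}, with $z=\lambda_py$,
\[
|y|^2\big|p\tilde u_p(x_p^{(1)}+y)^{p-1}-W_{\e_p^{(1)}}(y)\big|
=|z|^2\big|pu_p^{(2)}(x_p^{(2)}+z)^{p-1}-W_{\e_p^{(2)}}(z)\big|.
\]
Lemma \ref{l:pot}, applied to both families, thus shows that
$|y|^2|\widetilde V_p-W_{\e_p^{(1)}}|\to0$ uniformly in $B_r$. The first claim follows
because $\e_p^{(1)}\to0$. The second follows from Proposition \ref{p:key}, because
$\phi_p(0)=0$ and $\nabla\phi_p(0)=0$.
\end{proof}

Theorem A gives only \eqref{mu}, which does not even bound $\lambda_p$. The missing
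information comes from the same weighted estimate.

\begin{Lem}\label{l:scale}
We have $\lambda_p\to1$.
\end{Lem}

\begin{proof}
Suppose not. Exchanging the two families replaces $\lambda_p$ by $1/\lambda_p$, so we
may assume that $\lambda_p\le\kappa<1$ along a subsequence. Since
$\Gamma(a_j+y)+\frac1{2\pi}\log|y|$ extends continuously to $y=0$, there is
$s_0\in(0,r)$ such that
\begin{equation}\label{gap}
\min_{|z|=\kappa|y|}\Gamma(a_j+z)-\Gamma(a_j+y)\ge\frac1{4\pi}\log\frac1\kappa>0
\quad\text{for }0<|y|\le s_0.
\end{equation}
As $u_p^{(2)}$ is superharmonic and $|\lambda_py|\le\kappa|y|$, the minimum principle
gives
\[
\tilde u_p(x_p^{(1)}+y)\ge\lambda_p^\gamma\min_{|z|=\kappa|y|}u_p^{(2)}(x_p^{(2)}+z).
\]
Together with \eqref{outer}, \eqref{mu} and \eqref{gap}, this shows that on each
compact subset of $B_{s_0}\setminus\{0\}$ we have $\phi_p<0$ for large $p$.

Fix $y_0$ with $|y_0|=s_0/2$. By Lemma \ref{l:diff} and Harnack's inequality, a
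subsequence of $\phi_p/\phi_p(y_0)$ converges locally uniformly in
$B_{s_0}\setminus\{0\}$ to a harmonic function $h\ge0$ with $h(y_0)=1$. By \eqref{key}
with $s=s_0/2$, we have $h(y)\le C|y|^{3/2}$ near $0$. So $h$ extends harmonically to
$B_{s_0}$ with $h(0)=0$, which contradicts the strong minimum principle.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{th:un}}]
The function $\xi_p:=c_p(u_p^{(1)}-u_p^{(2)})$ is zero on $\partial\Omega$ and solves
$-\Delta\xi_p=V_p\xi_p$, with $V_p$ between $p(u_p^{(1)})^{p-1}$ and
$p(u_p^{(2)})^{p-1}$. By \eqref{outer}, $V_p\to0$ locally uniformly in
$\overline\Omega\setminus\cS$.

We check the other hypotheses of Proposition \ref{p:van} at the $j$-th spike,
with $x_{p,j}=x_p^{(1)}$, omitting the index $j$. Put
\[
\alpha_p:=\lambda_p-1,\qquad\beta_p:=x_p^{(2)}-x_p^{(1)},\qquad
X_t(x):=x+t\big(\beta_p+\alpha_p(x-x_p^{(1)})\big).
\]
By Lemma \ref{l:scale} and \eqref{peak}, $\alpha_p\to0$ and $\beta_p\to0$. The function
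$(1+t\alpha_p)^\gamma u_p^{(2)}(X_t(x))$ equals $u_p^{(2)}(x)$ at $t=0$ and
$\tilde u_p(x)$ at $t=1$. Integrating its derivative in $t$, we find
\[
\xi_p(x)=\alpha_pZ_p(x)+\beta_p\cdot T_p(x)+\phi_p(x-x_p^{(1)})
\quad\text{for }|x-x_p^{(1)}|\le r,
\]
where
\begin{align*}
T_p(x)&:=\int_0^1(1+t\alpha_p)^\gamma\,c_p(\nabla u_p^{(2)})(X_t(x))\,dt,\\
Z_p(x)&:=(x-x_p^{(1)})\cdot T_p(x)
+\gamma\int_0^1(1+t\alpha_p)^{\gamma-1}c_pu_p^{(2)}(X_t(x))\,dt.
\end{align*}
Since $X_t(x)-x\to0$ uniformly and $\gamma\to0$, condition (i) follows from
\eqref{outer}. Condition (ii) is given by Lemma \ref{l:diff}. Hence $\xi_p\equiv0$,
that is, $u_p^{(1)}\equiv u_p^{(2)}$, for large $p$.
\end{proof}

\end{document}
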